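\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theequation}{\alph{equation}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\VR}{{\cV\cup\cR}}
\newcommand{\ZP}{\Z^{\cP}\!/\Z}
\newcommand{\wt}{\widetilde}
\newcommand{\tM}{\wt{M}}
\newcommand{\tN}{\wt{N}}
\newcommand{\tchi}{\wt{\chi}}
\newcommand{\ep}{\overline{e(p)}}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
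\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\coef}{coef}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Cox Rings of Complexity One $T$-Varieties via Kummer Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complete, normal, rational variety on which a torus acts with
complexity one. By a theorem of Altmann and Petersen, $\Cox(X)$ is given by an
explicit polyhedral divisor on an abelian covering $C$ of $\PP^1$. This note
contains a short proof, valid also when the class group has torsion. We obtain
$C$ by extracting roots of rational functions and write down the isomorphism
as a monomial substitution. Apart from elementary Galois theory, the only input
is the description of the invariant divisors on $X$.
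\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{intro}

The ground field is $\CC$ throughout.

\subsection{Mori dream spaces}
\label{MDS}
Consider a complete normal variety $X$ whose class group is finitely generated.
The sections of all divisor classes on $X$ form the Cox ring
$$
\Cox(X)=\bigoplus_{[D]\in\Cl(X)}\Gamma(X,\cO_X(D)),
$$
whose multiplication is recalled in (\ref{coxDef}). If $X$ is projective and
$\Q$-factorial, then finite generation of this ring means that $X$ is a Mori
dream space \cite{HK}. The basic examples are toric. There, $\Cox(X)$ is a
polynomial ring with one monomial $z^D$ for each effective invariant divisor
$D$, cf.\ \cite{Cox}.

\subsection{Complexity one}
\label{c1}
From now on, $X$ is complete, normal, and rational, and a torus $T$ of
dimension $\dim X-1$ acts effectively on it. Let $M$ and $N$ be the lattices of
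characters and of one-parameter subgroups of $T$. By \cite{AH,AHS}, the variety
$X$ is encoded by a divisorial fan $\cS=\sum_{p\in\PP^1}\cS_p\otimes[p]$. Its
slices $\cS_p$ are polyhedral subdivisions of $N_\Q$, and almost all of them
equal the tailfan $\tail\cS$.

Fix a non-empty finite set $\cP\subseteq\PP^1$ outside of which
$\cS_p=\tail\cS$. Let $\cV$ be the disjoint union of the vertex sets $\cS_p(0)$
for $p\in\cP$, and let $\cR$ be the set of those rays of $\tail\cS$ which miss
$\deg\cS$, cf.\ (\ref{pDivDef}). For a vertex $v$, let $\mu(v)$ be the order of
$v$ in $N_\Q/N$. Hausen and S\"u{\ss} \cite{HS} presented $\Cox(X)$ by
generators indexed by $\VR$ and trinomial relations with exponents $\mu(v)$.

\subsection{Cox rings as p-divisors}
\label{asPdiv}
Altmann and Petersen \cite{AP} found a polyhedral description of the same ring.
Let $e(v)$, $e(\varrho)$ be the standard basis of $\Z^\VR$. Inside $\Q^\VR$, put
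$$
\Delta^c_p:=\conv\{e(v)/\mu(v)\mid v\in\cS_p(0)\}\quad(p\in\cP),
$$
$$
\Pi:=\sum_{p\in\cP}\Delta^c_p,
\qquad
\sigma:=\Q_{\geq0}\cdot\Pi+\Q^{\cR}_{\geq0}.
$$
The summands of $\Pi$ involve disjoint sets of coordinates, so $\Pi$ is also
their product.

\begin{theorem}[{\cite[Theorem 1.2]{AP}}]
\label{th-intro}
Assume that $\Cl(X)$ has no torsion. Then, after a translation of each
coefficient, $\sum_{p\in\cP}(\Delta^c_p+\sigma)\otimes[p]$ is a p-divisor on
$\PP^1$ whose algebra is $\Cox(X)$.
\end{theorem}

Their main theorem specifies the translations and allows torsion, at the price
of replacing $\PP^1$ by an abelian covering $C$. It is restated below as
Theorem~\ref{th-main}, and the purpose of this note is to prove it more simply.

\subsection{Earlier proofs}
\label{earlier}
In \cite{AP}, the curve $C$ is the spectrum of a sheaf of algebras constructed
with group cohomology, and its smoothness is shown by computing the completed
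local rings. The Cox ring is then rewritten in terms of a sheaf on $\PP^1$.
This sheaf is compared with that of the p-divisor in sufficiently divisible
degrees, and the remaining degrees are reached through the normality of both.

The other approaches known to us cover parts of the theorem. Ilten and Vollmert
\cite{IV} recover the torsion free case, and extend it to certain bases of
higher dimension, from their theory of upgrading torus actions. Arzhantsev
\cite{Arz} (in the factorial case) and Kruglov \cite{Kru} compute the p-divisor
of a trinomial hypersurface with the toric downgrade of
\cite[Section~11]{AH}. Combined with \cite{HS}, this treats $\#\cP=3$.

\subsection{The idea}
\label{idea}
We imitate the monomials of the toric case. Define $C$ by its function field
$K'$, a Kummer extension of $K=\CC(\PP^1)$, so that $C$ is smooth by
definition. To a divisor $D$ supported on the prime divisors indexed by $\VR$
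we attach a Laurent monomial $z^D$ with a coefficient in $K'$. For $h\in K^*$,
comparing coefficients shows that
$$
h\,z^D \text{ lies in the algebra of the p-divisor}
\quad\Longleftrightarrow\quad
\dv_X(h)+D\geq0 .
$$
The Galois action shows that such elements span this algebra, and the theorem
follows in all degrees at once. No local computation on $C$ is needed, nor any
prior knowledge of the structure of $\Cox(X)$: its integrality, normality, and
finite generation are consequences.

The statement, the presentation of $\Cox(X)$ in (\ref{coxDef}), and the
reduction to $T$-invariant sections come from \cite{AP}, and
Lemma~\ref{lem-key} is a version of the computation in \cite[(4.5)]{AP}.
Lemma~\ref{lem-kummer} is the classical eigensheaf decomposition of an abelian
covering, cf.\ \cite[\S3]{EV} and \cite{Par}. The simplification lies in
choosing the roots multiplicatively on a lattice of $\Q$-divisors. This one
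choice provides both the curve and the ring isomorphism. No result of \cite{AP}
is assumed.

\subsection{}
\label{plan}
Section~\ref{recall} fixes the notation for p-divisors, invariant divisors, and
Cox rings. The covering is constructed in Section~\ref{cover}, and the theorem
is stated and proved in Section~\ref{main}. Section~\ref{ex} contains two
examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polyhedral Divisors}
\label{recall}

\subsection{P-divisors on curves}
\label{pDivDef}
Let $Y$ be a smooth projective curve. For a $\Q$-divisor $F$ on $Y$, the sheaf
$\cO_Y(F)$ consists of zero and the rational functions $h$ with
$\dv(h)+F\geq0$. Let $\tau\subseteq N_\Q$ be a pointed polyhedral cone, and let
$\cD=\sum_{y\in Y}\Delta_y\otimes[y]$, where each $\Delta_y$ is the sum of a
polytope and $\tau$, and $\Delta_y=\tau$ for almost all $y$. For
$u\in\tau^\vee$, put $\cD(u):=\sum_y\min\langle\Delta_y,u\rangle[y]$. One calls
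$\cD$ a \emph{p-divisor} with tailcone $\tau$ if $\cD(u)$ is semiample for all
$u\in\tau^\vee$ and big for $u$ in the interior. Its \emph{algebra} is
$$
\bigoplus_{u\in\tau^\vee\cap M}\Gamma\big(Y,\cO_Y(\cD(u))\big)\,\chi^u
\;\subseteq\;\CC(Y)[M].
$$
One may also allow empty coefficients, which remove the corresponding points
from $Y$. A divisorial fan $\cS$ is a finite set of p-divisors in this wider
sense whose spectra glue to a variety \cite{AHS}. The slice $\cS_y$ is formed
by their coefficients at $y$, and $\deg\cS$ is the union of their degrees
$\sum_y\Delta_y$.

\subsection{Invariant divisors}
\label{invDiv}
Let $X$ be as in (\ref{c1}), and write $K:=\CC(\PP^1)=\CC(t)$. By construction,
$X$ is equivariantly birational to $\PP^1\times T$. Its semi-invariant rational
functions are therefore the $h\chi^u$ with $h\in K$ and $u\in M$. We quote the
following standard fact.

\begin{theorem}[{\cite[Proposition 3.14, Corollary 3.17]{PS}}]
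\label{th-PS}
The $T$-invariant prime divisors on $X$ are indexed as $D_\varrho$ with
$\varrho\in\cR$, and $D_{p,v}$ with $p\in\PP^1$, $v\in\cS_p(0)$. If rays are
identified with their primitive generators, then for $h\in K^*$ and $u\in M$,
$$
\dv_X(h\chi^u)=\sum_{\varrho}\langle\varrho,u\rangle D_\varrho
+\sum_{p,v}\mu(v)\big(\langle v,u\rangle+\ord_ph\big)D_{p,v}.
$$
\end{theorem}

Let $W$ be the group of divisors generated by the $D_\varrho$ and by the
$D_{p,v}$ with $p\in\cP$. We regard these generators as the basis dual to that
of $\Z^\VR$. For $p\notin\cP$, the only vertex of $\cS_p$ is $0$. Hence
$\dv_X(\chi^u)\in W$ for all $u$.

Let $\Lambda$ be the group of integral divisors of degree zero on $\PP^1$ with
support in $\cP$. Its dual is $\ZP$, the lattice with generators $\ep$ for
$p\in\cP$ and the relation $\sum_p\ep=0$. The pairing is
$\langle\ep,E\rangle=\coef_pE$. Each $E\in\Lambda$ is the divisor of
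\begin{equation}
\label{eq-f}
f_E:=\prod_{p\in\cP\setminus\{\infty\}}(t-p)^{\coef_pE}.
\end{equation}
By Theorem~\ref{th-PS}, we have $\dv_X(f_E)=Q^*E$, where $Q^*:\Lambda\to W$ is
dual to
$$
Q:\Z^\VR\to\ZP,\qquad
e(v)\mapsto\mu(v)\,\ep\ \text{ for }v\in\cS_p(0),\qquad e(\varrho)\mapsto0 .
$$

\subsection{Divisor classes and the Cox ring}
\label{coxDef}
Let $U\subseteq\CC(X)^*$ be the group of all $f_E\chi^u$ with $E\in\Lambda$ and
$u\in M$. The next lemma is well known, cf.\ \cite[Corollary 3.15]{PS} and
\cite[Corollary 2.3]{AP}.

\begin{lemma}
\label{lem-cl}
The map $W\to\Cl(X)$ is surjective, and $\dv_X$ maps $U$ isomorphically onto
its kernel.
\end{lemma}

\begin{proof}
The variety $X$ has an invariant open subset $Y_0\times T$ with $Y_0$ open and
dense in the affine line. This subset has trivial class group, so invariant
prime divisors generate $\Cl(X)$. If $p\notin\cP$ and $\dv(h)=[p]-[p_0]$ with
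$p_0\in\cP$, then $D_{p,0}-\dv_X(h)\in W$. Thus $W\to\Cl(X)$ is onto.

Since $X$ is complete, a rational function is determined by its divisor up to a
constant. Hence $\dv_X$ is injective on $U$, and any $g$ with $\dv_X(g)\in W$
is semi-invariant, say $g=h\chi^u$. The coefficient of $D_{p,0}$ shows that
$\ord_ph=0$ for $p\notin\cP$. So $g\in\CC^*\cdot U$.
\end{proof}

The Cox ring is defined from any such presentation of the class group, see
\cite[Section~2]{HS}. With formal symbols $x^D$, it is
$$
\Cox(X)=S\big/\big(1-g\,x^{-\dv_X(g)}\mid g\in U\big),
\qquad
S:=\bigoplus_{D\in W}\Gamma(X,\cO_X(D))\,x^D .
$$
Each $D\in W$ is invariant, so $\Gamma(X,\cO_X(D))$ is the sum of its weight
spaces. Thus $S$ is spanned by its elements of the form $h\chi^ux^D$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kummer Coverings of $\PP^1$}
\label{cover}

\subsection{Extracting roots}
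\label{roots}
Let $L\subseteq\ZP$ be a sublattice with finite quotient $A$, and choose
$n\geq1$ with $nA=0$. The dual lattice $L^*$ satisfies
$\Lambda\subseteq L^*\subseteq\frac1n\Lambda$, so it consists of $\Q$-divisors
of degree zero. The group $A^*:=L^*/\Lambda$ is dual to $A$. We fix a
representative $E_a\in L^*$ of each $a\in A^*$.

For each $p\in\cP\setminus\{\infty\}$, choose an $n$-th root of $t-p$ in an
algebraic closure $\overline K$. Then formula \eqref{eq-f} defines a
homomorphism $L^*\to\overline K^*$, $E\mapsto f_E$. Let $q:C\to\PP^1$ be the
smooth projective curve with function field
$$
K':=K(f_E\mid E\in L^*).
$$
From $f_E^n=f_{nE}$ we get $\dv_C(f_E)=q^*E$ for all $E\in L^*$.

\begin{lemma}
\label{lem-kummer}
The extension $K'/K$ is Galois with group $A$ and has the basis
$(f_{E_a})_{a\in A^*}$. For every $\Q$-divisor $F$ on $\PP^1$,
$$
q_*\cO_C(q^*F)=\bigoplus_{a\in A^*}\cO_{\PP^1}(E_a+F)\cdot f_{E_a}.
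$$
\end{lemma}

\begin{proof}
The $K$-span of the $f_{E_a}$ is a finite-dimensional subalgebra containing all
$f_E$, so it equals $K'$. This is the splitting field of the polynomials
$Z^n-f_{nE_a}$, and its Galois group $G$ acts on each $f_E$ by a character. If
this character is trivial, then $f_E\in K$. In this case $E=\dv(f_E)$ is
integral, i.e.\ $E\in\Lambda$. Hence the $f_{E_a}$ have pairwise distinct
characters, and $K'=\bigoplus_aKf_{E_a}$ is the eigenspace decomposition. In
particular $\#G=\#A^*$, so the injection $G\to\Hom(A^*,\CC^*)=A$ is bijective.

The sheaf $q_*\cO_C(q^*F)$ is $G$-stable, hence the sum of its intersections
with the eigenspaces. These are as claimed, because for $h\in K^*$ we have
$\dv_C(hf_{E_a})+q^*F=q^*\big(\dv(h)+E_a+F\big)$.
\end{proof}

A small loop around $p\in\PP^1$ multiplies $f_E$ by $\exp(2\pi i\coef_pE)$. So
the ramification index $e_c$ at a point $c$ over $p$ is the order of $\ep$ in
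$A$ if $p\in\cP$, and it is $1$ otherwise.

\subsection{Comparison with $A$-divisors}
\label{Adiv}
This paragraph only serves to confirm that $C$ is the curve used in \cite{AP}.
There, the covering belonging to $\ZP\to A$ is the relative spectrum of
$\bigoplus_a\cO_{\PP^1}(\wt E_a)$, where $\wt E_a$ is a $\Q$-divisor of degree
zero congruent to $E_a$ modulo integral divisors. Sections $h,h'$ of degrees
$a,b$ have the product $hh'/f_{a,b}$, where the $f_{a,b}$ are functions with
divisors $\wt E_{a+b}-\wt E_a-\wt E_b$ that make the product associative and
commutative. By Lemma~\ref{lem-kummer} with $F=0$, the sheaf $q_*\cO_C$ is this
algebra for $\wt E_a=E_a$ and $f_{a,b}=f_{E_{a+b}-E_a-E_b}$.

Other choices merely rescale the summands. Indeed, $\wt E_a-E_a$ is principal.
For fixed $\wt E_a$, two systems $f_{a,b}$ differ by a symmetric $2$-cocycle
with values in $\CC^*$, which is a coboundary since $\Ext^1_\Z(A^*,\CC^*)=0$.

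%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The P-Divisor of the Cox Ring}
\label{main}

\subsection{The theorem}
\label{statement}
Put $L:=\im Q$, $\tN:=\ker Q$, and $\tM:=\Hom(\tN,\Z)$. Every slice has a
vertex, so $L$ has finite index in $\ZP$. Let $q:C\to\PP^1$ be the covering of
(\ref{roots}). Choose a section $s:L\to\Z^\VR$ of $Q$ and extend it
$\Q$-linearly. Since $Q$ maps $\Delta^c_p$ to $\ep$ and $\sum_p\ep=0$, the cone
$\sigma$ of (\ref{asPdiv}) and the polyhedra
$$
\wt\Delta_p:=\Delta^c_p-s(\ep)+\sigma\qquad(p\in\cP)
$$
lie in $\tN_\Q$. For $p\notin\cP$, put $\wt\Delta_p:=\sigma$.

As in \cite[(4.4)]{AP}, the divisor and the $T$-weight of a section are
combined into one degree: $h\chi^ux^D\in S$ has degree
$(D+\dv_X(\chi^u))|_{\tN}\in\tM$. The relations in (\ref{coxDef}) have degree
zero because $(Q^*E)|_{\tN}=0$. So $\Cox(X)$ is $\tM$-graded.

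\begin{theorem}[{\cite[Theorem 4.2]{AP}}]
\label{th-main}
The sum $\cD_{\Cox}:=\sum_{c\in C}e_c\cdot\wt\Delta_{q(c)}\otimes[c]$ is a
p-divisor on $C$. As an $\tM$-graded $\CC$-algebra, $\Cox(X)$ is isomorphic to
its algebra
$$
R:=\bigoplus_{w\in\sigma^\vee\cap\tM}
\Gamma\big(C,\cO_C(\cD_{\Cox}(w))\big)\,\tchi^w\;\subseteq\;K'[\tM].
$$
\end{theorem}

We prove the first assertion in (\ref{positivity}) and the second in
(\ref{monomials}) and (\ref{iso}).

\subsection{Positivity}
\label{positivity}
For arbitrary $w\in\tM_\Q$, define a $\Q$-divisor on $\PP^1$ by
$$
F_w:=\sum_{p\in\cP}\min\big\langle\Delta^c_p-s(\ep),\,w\big\rangle\,[p].
$$
If $w\in\sigma^\vee$, then $\cD_{\Cox}(w)=q^*F_w$. The shifts add up to zero,
so $\deg F_w=\min\langle\Pi,w\rangle$. By the definition of $\sigma$, this gives
\begin{equation}
\label{eq-cone}
w\in\sigma^\vee\quad\Longleftrightarrow\quad
\deg F_w\geq0\ \text{ and }\ \langle e(\varrho),w\rangle\geq0
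\text{ for all }\varrho\in\cR .
\end{equation}
The cone $\sigma$ lies in the positive orthant, so it is pointed. Since
$\Pi\subseteq\sigma\setminus\{0\}$, we have $\deg F_w>0$ in the interior of
$\sigma^\vee$. On $\PP^1$, a $\Q$-divisor of non-negative degree is semiample,
and one of positive degree is ample. Both properties are preserved by $q^*$.
Hence $\cD_{\Cox}$ is a p-divisor.

\subsection{The monomials $z^D$}
\label{monomials}
The splitting $\Z^\VR=s(L)\oplus\tN$ dualizes to an isomorphism
$$
W\stackrel{\sim}{\longrightarrow}L^*\oplus\tM,\qquad
D\mapsto(E,w):=(D\circ s,\;D|_{\tN}).
$$
We simply write $D=(E,w)$ and define
$$
z^D:=f_E\,\tchi^w\in K'[\tM].
$$
Then $z^{D+D'}=z^Dz^{D'}$. For $E\in\Lambda$, we have $\dv_X(f_E)=Q^*E=(E,0)$,
and therefore $z^{\dv_X(f_E)}=f_E$.

\begin{lemma}
\label{lem-key}
For $D=(E,w)\in W$ and $h\in K^*$,
$$
\dv_X(h)+D\geq0\quad\Longleftrightarrow\quad
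w\in\sigma^\vee\ \text{ and }\ \dv(h)+E+F_w\geq0 .
$$
\end{lemma}

\begin{proof}
Put $D':=\dv_X(h)+D$ and $F':=\dv(h)+E+F_w$. For $p\in\cP$, the coefficient
$\coef_pE=\langle s(\ep),D\rangle$ cancels the shift in $F_w$. With
Theorem~\ref{th-PS}, we get
$$
\coef_pF'=\ord_ph+\min\langle\Delta^c_p,D\rangle
=\min_{v\in\cS_p(0)}\frac{\coef_{D_{p,v}}D'}{\mu(v)} .
$$
For $p\notin\cP$, the two outer terms agree as well, both being $\ord_ph$.
Moreover, $\coef_{D_\varrho}D'=\langle e(\varrho),w\rangle$. So $D'\geq0$ holds
if and only if $F'\geq0$ and $\langle e(\varrho),w\rangle\geq0$ for all
$\varrho\in\cR$. Since $F'\geq0$ implies $\deg F_w=\deg F'\geq0$, the claim
follows from \eqref{eq-cone}.
\end{proof}

\subsection{The isomorphism}
\label{iso}
Consider the homomorphism of $\tM$-graded algebras
$$
S\to K'[\tM],\qquad h\chi^ux^D\mapsto h\,z^{D+\dv_X(\chi^u)} .
$$
For $g=f_E\chi^u\in U$, it sends $g\,x^{-\dv_X(g)}$ to
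$f_E\,z^{-\dv_X(f_E)}=1$. Hence it induces a homomorphism $\Phi$ on $\Cox(X)$.
Let $B:=\{(E_a,w)\mid a\in A^*,\,w\in\tM\}$, a system of representatives for
$W/Q^*\Lambda$. We look at the linear maps
$$
\bigoplus_{D\in B}\big(K\cap\Gamma(X,\cO_X(D))\big)\,x^D
\stackrel{\iota}{\longrightarrow}\Cox(X)
\stackrel{\Phi}{\longrightarrow}K'[\tM],
$$
where $\iota$ is the restriction of the quotient map $S\to\Cox(X)$.

\emph{The map $\iota$ is surjective.} Given $h\chi^ux^D\in S$, write
$D+\dv_X(\chi^u)=D_0+Q^*E$ with $D_0\in B$ and $E\in\Lambda$. The relation
belonging to $g=f_E\chi^{-u}$ identifies $h\chi^ux^D$ with $hf_E\,x^{D_0}$.

\emph{The map $\Phi\circ\iota$ is injective with image $R$.} By
Lemma~\ref{lem-key}, the summand of $D=(E_a,w)$ is zero unless
$w\in\sigma^\vee$. In that case it is mapped bijectively onto
$\Gamma(\PP^1,\cO_{\PP^1}(E_a+F_w))\,f_{E_a}\tchi^w$. By
Lemma~\ref{lem-kummer}, the sum of these spaces over $a\in A^*$ is direct and
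equals $\Gamma(C,\cO_C(q^*F_w))\,\tchi^w$. This is the part of degree $w$
of $R$.

Thus $\Phi$ is an isomorphism from $\Cox(X)$ onto $R$, and
Theorem~\ref{th-main} is proved. \qed

\begin{remark}
1) The algebra of a p-divisor is a finitely generated normal domain
\cite[Theorem 3.1]{AH}, so the same follows for $\Cox(X)$. We have not assumed
$X$ to be $\Q$-factorial or projective.

2) The $\Cl(X)$-grading can be read off in $R$: the element $hz^D$ has degree
$[D]$. This class is determined by the weight $w$ and the character by which
$A$ acts on the element.
\end{remark}

\subsection{Proof of Theorem \ref{th-intro}}
\label{torsionFree}
Let $\Cl(X)$ be torsion free, let $E\in L^*$, and put $D:=(E,0)\in W$. Then
$nD=\dv_X(f_{nE})$ is principal, and hence so is $D$. By Lemma~\ref{lem-cl}, we
have $D=\dv_X(f_{E'}\chi^u)$ with $E'\in\Lambda$ and $u\in M$, and moreover
$f_{nE}=f_{nE'}\chi^{nu}$. This forces $E=E'$. So $L^*=\Lambda$ and $C=\PP^1$,
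and Theorem~\ref{th-main} gives the claim with the translations $-s(\ep)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
\label{ex}

Both examples are $\CC^*$-surfaces with $\cP=\{0,1,\infty\}$ and
$\cR=\emptyset$.

\subsection{A log del Pezzo surface}
The surface with singularities $E_6$ and $A_2$ from \cite[(5.2)]{AP} has the
vertex sets $\{\frac23\}$, $\{\frac23\}$, $\{-\frac32,-1\}$. An element of
$\Lambda_\Q$ lies in $L^*$ exactly if its coefficients at $0$ and $1$ are in
$\frac13\Z$ and its coefficient at $\infty$ is an integer. So
$L^*=\Lambda+\Z\cdot\frac13([0]-[1])$, and $K'=\CC(y)$ with $y^3=t/(t-1)$. This
is an equation for the triple covering $\PP^1\to\PP^1$ found there.

\subsection{Fermat curves}
For $n\geq2$, take the vertex sets $\{\frac1n\}$, $\{-\frac1n\}$,
$\{-\frac1n,\frac1n\}$. Denote the corresponding basis vectors by
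$e_1,\dots,e_4$ and the prime divisors by $D_1,\dots,D_4$. In the basis
$\overline{e(0)},\overline{e(1)}$ of $\ZP$, we have
$$
Q=\begin{pmatrix}n&0&-n&-n\\0&n&-n&-n\end{pmatrix}.
$$
Hence $A=(\Z/n\Z)^2$, and $K'=\CC(y_0,y_1)$ with $y_0^n=t$ and $y_1^n=t-1$. So
$C$ is the projective Fermat curve $y_0^n-y_1^n=1$, and $q^*[\infty]=nH$, where
$H$ is cut out by the line at infinity.

The vectors $b_1=e_1+e_2+e_3$ and $b_2=e_1+e_2+e_4$ form a basis of $\tN$ and
generate $\sigma$. For the section with image $\Z e_1+\Z e_2$, we obtain
$\wt\Delta_0=\wt\Delta_1=\sigma$ and
$\wt\Delta_\infty=\frac1n\conv\{b_1,b_2\}+\sigma$. Therefore
$$
\cD_{\Cox}=\big(\conv\{b_1,b_2\}+\sigma\big)\otimes H,
\qquad
\Cox(X)\cong\bigoplus_{i,j\geq0}\Gamma\big(C,\cO_C(\min(i,j)H)\big).
$$
The monomials $z_k:=z^{D_k}$ are
$$
z_1=y_0\,\tchi^{(1,1)},\quad z_2=y_1\,\tchi^{(1,1)},\quad
z_3=\tchi^{(1,0)},\quad z_4=\tchi^{(0,1)},
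$$
and the equation of $C$ turns into the trinomial relation
$z_1^n-z_2^n=z_3^nz_4^n$ of \cite{HS}.

\end{document}
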